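\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\s}{\mathsf s}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Asymptotics of the domain wall partition function for the six-vertex model: the constant term and general inhomogeneities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Works of Bleher with Fokin, Liechty and Bothner give the large $n$ form of the partition function of the $n\times n$ six-vertex model with domain wall boundary conditions. In the disordered phase, in the antiferroelectric phase, and on the line between them, a multiplicative constant was left undetermined. We compute it in all three cases. The method is to write the partition function as an explicit product times the generating function of a linear statistic, and to prove a Gaussian fluctuation formula for this statistic. It applies equally when every row and column has its own spectral parameter, and so also gives the asymptotic form of the inhomogeneous model, constant included. In the disordered phase the constant involves the Barnes double gamma function. In the antiferroelectric phase it is an Euler product, and the relative error is exponentially small. Corresponding results are obtained for a lattice with one reflecting end.
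\end{abstract}

\section{Introduction}
The six-vertex model with domain wall boundary conditions has two roles. In statistical mechanics it is the standard example of a system whose bulk free energy depends on the boundary. In combinatorics it is the generating function for alternating sign matrices \cite{Ku96}. The monograph \cite{BL14} covers the model and its relation to random matrix theory.

A state is an orientation of the edges of the $n\times n$ square grid with two arrows entering each vertex. The external horizontal edges point inwards and the external vertical edges point outwards. Under reversal of arrows the six local patterns form three pairs. These have weights $a,b,c>0$, with $c$ belonging to the pair in which the horizontal arrows both enter or both leave. The partition function $Z_n$ is the sum over states of the product of the weights. The phase is decided by $\Delta=(a^2+b^2-c^2)/2ab$, and our concern is with $\Delta<1$. Up to a common factor one then has
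\begin{equation}\label{abc}
a=[\gamma-t],\qquad b=[\gamma+t],\qquad c=[2\gamma],\qquad |t|<\gamma .
\end{equation}
Here $[u]=\sin u$ and $\gamma<\pi/2$ in the disordered phase $|\Delta|<1$, $[u]=u$ on the critical line $\Delta=-1$, and $[u]=\sinh u$ in the antiferroelectric phase $\Delta<-1$. Put
$$
p=\frac{\pi}{2\gamma},\qquad
\s(u)=\begin{cases}\sin u,&-1\le\Delta<1,\\ \vartheta_1(u)/\vartheta_1'(0),&\Delta<-1,\end{cases}
\qquad F=\frac{p\,ab}{\s(pt+\pi/2)},
$$
where the $\vartheta_j$ are the Jacobi theta functions of nome $q=e^{-\pi p}$, in the convention $\vartheta_1(u+\pi)=-\vartheta_1(u)$.

The leading behaviour $F^{n^2}$ of $Z_n$ was found by Korepin and Zinn-Justin \cite{KZ00,ZJ00}. Riemann--Hilbert analysis later established that as $n\to\infty$
\begin{equation}\label{hom}
Z_n\sim\begin{cases}C\,(2n\cos pt)^{\kappa}\,F^{n^2},&-1\le\Delta<1,\\[2pt]
C\,\vartheta_4\big(n(pt+\pi/2)\big)\,F^{n^2},&\Delta<-1,\end{cases}
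\end{equation}
for some $C>0$, where
\begin{equation}\label{kap}
\kappa=\frac1{12}-\frac1{6p(p-1)}\quad(|\Delta|<1),\qquad \kappa=\frac1{12}\quad(\Delta=-1).
\end{equation}
This is due to Bleher and Fokin \cite{BF06} for $|\Delta|<1$, to Bleher and Bothner \cite{BB12} for $\Delta=-1$, and to Bleher and Liechty \cite{BL10} for $\Delta<-1$, the last with relative error $O(1/n)$. These proofs control the ratio $Z_{n+1}/Z_n$, and so do not give $C$. The analogous constant is known for $\Delta>1$ (see \cite{BL14}), and for $\Delta=1$ it is the subject of \cite{BB14}. For $\Delta<1$ it has, to our knowledge, been available only at the points $\gamma=\pi/3,\pi/4,\pi/6$ of the disordered phase, where there are product formulas.

We will prove that
\begin{align}
\log C&=\int_0^\infty\Big\{\Big(\frac1{e^{k/p}-1}-\frac1{e^{k/(p-1)}-1}\Big)^2-\frac1{4\sinh^2(k/2)}-\kappa e^{-k}\Big\}\frac{dk}k, &&|\Delta|<1,\label{CD}\\
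C&=e^{-\zeta'(-1)}, &&\Delta=-1,\label{CC}\\
C&=\Big(\frac{\pi}{2\gamma}\Big)^{1/2}e^{\gamma/2}\prod_{l=1}^\infty\frac1{1-e^{-4\gamma l}}, &&\Delta<-1.\label{CA}
\end{align}
The constant is thereby known on the whole phase diagram.

We will also extend (\ref{hom}) to the inhomogeneous model, in which $t$ is replaced by $x_j+y_k$ at the vertex in row $j$ and column $k$. The orthogonal polynomials on which \cite{BF06,BB12,BL10} rest are then absent. Gorin and Liechty \cite{GL23} have found the effect of a fixed number of inhomogeneities, relative to the homogeneous model. Propositions \ref{PD} and \ref{PA} below give $Z_n$ itself up to a factor $1+o(1)$ with all $2n$ parameters free, provided only that the weights stay bounded away from zero.

The plan of the proof is taken from Forrester's study \cite{Fo12} of hard edge gap probabilities for $\beta$-ensembles. There the gap probability is expressed as a known ratio of normalizations times the generating function of a linear statistic. The mean and variance of that statistic then fix the asymptotic form down to the constant. To follow this plan we need a solvable ensemble close enough to the six-vertex model, and a fluctuation theorem valid for it.

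Several other works anticipate parts of the argument. Fredholm determinant formulas for the homogeneous $Z_n$ were given in \cite{Sl00,CP04}. The Cauchy determinant which we use as reference appears in \cite{KMST02} as a heuristic leading order substitute for Izergin's determinant, at imaginary spectral parameters. Its homogeneous limit, and that of its elliptic analogue, are the solutions of the Toda equation met in \cite{KZ00,ZJ00}. Localized perturbations of a classical weight were treated by operator methods, in the Laguerre case, in \cite{BCW01}.

Section 2 recalls the determinant formulas and identifies the ensemble and the linear statistic. In Section 3 we derive an integral formula for the correlation kernel, and from it the large $n$ form of the kernel near the origin. Section 4 contains the fluctuation formula, the asymptotics of $Z_n$, the extension to a reflecting end, and some checks.

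\section{Determinant expressions}
Write $u_j=px_j$ and $v_k=py_k$. We assume throughout that for some fixed $\delta>0$
\begin{equation}\label{cond}
|u_j+v_k|\le\pi/2-\delta\qquad(j,k=1,\dots,n).
\end{equation}
All estimates will be uniform in the spectral parameters subject to (\ref{cond}). The letter $\epsilon$ denotes a positive constant, independent of $n$ and of these parameters, which may change from line to line. By uniformity and continuity it is enough to treat distinct parameters.

The Izergin--Korepin formula \cite{Ko82,Iz87} states that
\begin{equation}\label{IK}
Z_n=\frac{\prod_{j,k=1}^n[\gamma-x_j-y_k][\gamma+x_j+y_k]}{\prod_{j<k}[x_k-x_j][y_k-y_j]}\,
\det\big(\varphi(x_j+y_k)\big)_{j,k=1}^n,\qquad \varphi(t)=\frac{[2\gamma]}{[\gamma-t][\gamma+t]} .
\end{equation}
In the three cases $\varphi(t)$ equals respectively (see e.g.~\cite{ZJ00,BL14})
$$
\int_{\mathbb R} e^{tX}\frac{\sinh(\pi/2-\gamma)X}{\sinh(\pi X/2)}\,dX,\qquad
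\int_{\mathbb R} e^{tX-\gamma|X|}\,dX,\qquad
2\sum_{l\in\mathbb Z}e^{2tl-2\gamma|l|}.
$$
Let $m$ be Lebesgue measure for $-1\le\Delta<1$, and let $m=p^{-1}\sum_{l\in\mathbb Z}\delta_{l/p}$ for $\Delta<-1$. The three formulas can then be written together as
\begin{equation}\label{lap}
\varphi(t)=p\int e^{2pt\xi}\,e^{f(\xi)}w(\xi)\,m(d\xi),\qquad w(\xi)=\frac1{\cosh\pi\xi},
\end{equation}
where
\begin{equation}\label{f}
e^{f(\xi)}=\frac{2\cosh\pi\xi\,\sinh\pi(p-1)\xi}{\sinh\pi p\xi}\quad(|\Delta|<1),\qquad
e^{f(\xi)}=1+e^{-2\pi|\xi|}\quad(\Delta\le-1).
\end{equation}

This splitting has two virtues: $f$ decays exponentially, and the determinant with $f$ deleted can be evaluated. For the latter, set $\Theta(u)=1$ for $-1\le\Delta<1$ and $\Theta(u)=\vartheta_4(u)/\vartheta_4(0)$ for $\Delta<-1$. Then
\begin{equation}\label{psi}
\psi(u):=\int e^{2u\xi}w(\xi)\,m(d\xi)=\frac{\Theta(u+\pi/2)}{\s(u+\pi/2)},\qquad |\Re u|<\pi/2.
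\end{equation}
For Lebesgue measure this is the classical integral for $1/\cos u$. On the lattice, Poisson summation gives $\psi(u)=\sum_l1/\cos(u+i\pi pl)$. This function has the same period $i\pi p$, antiperiod $\pi$, poles and residues as the right side of (\ref{psi}), so the two agree. The Cauchy determinant, and its elliptic extension due to Frobenius \cite{Fr82}, now read
\begin{equation}\label{CF}
\det\big(\psi(u_j+v_k)\big)_{j,k=1}^n=\Theta(\Omega)\,
\frac{\prod_{j<k}\s(u_k-u_j)\,\s(v_k-v_j)}{\prod_{j,k}\s(u_j+v_k+\pi/2)},\qquad
\Omega:=\frac{n\pi}2+\sum_{j=1}^n(u_j+v_j).
\end{equation}
Accordingly we define
\begin{equation}\label{Z0}
Z_n^{(0)}=p^n\prod_{j,k=1}^n\frac{[\gamma-x_j-y_k][\gamma+x_j+y_k]}{\s(u_j+v_k+\pi/2)}
\prod_{j<k}\frac{\s(u_k-u_j)\,\s(v_k-v_j)}{[x_k-x_j][y_k-y_j]} .
\end{equation}
In the homogeneous limit this equals $F^{n^2}$.

\begin{prop}\label{P1}
Let $\langle\,\cdot\,\rangle$ be the average for the probability measure proportional to
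\begin{equation}\label{ens}
\det\big(e^{2u_j\xi_l}\big)_{j,l=1}^n\det\big(e^{2v_k\xi_l}\big)_{k,l=1}^n\prod_{l=1}^nw(\xi_l)\,m(d\xi_l).
\end{equation}
Then
\begin{equation}\label{lin}
Z_n=Z_n^{(0)}\,\Theta(\Omega)\,\Big\langle e^{\sum_{l=1}^nf(\xi_l)}\Big\rangle .
\end{equation}
\end{prop}

\noindent Proof. \quad The kernel $e^{2u\xi}$ is totally positive, so (\ref{ens}) has constant sign. By (\ref{lap}) and Andr\'eief's identity, the average equals $\det(\varphi(x_j+y_k))$ divided by $p^n\det(\psi(u_j+v_k))$. Now use (\ref{IK}) and (\ref{CF}). \hfill$\square$

\medskip
The measure (\ref{ens}) is a biorthogonal ensemble. With $\Psi$ the matrix in (\ref{CF}), its correlation kernel is
$$
K_n(\xi,\eta)=\big(w(\xi)w(\eta)\big)^{1/2}\sum_{j,k=1}^ne^{2v_k\xi}\,(\Psi^{-1})_{kj}\,e^{2u_j\eta}.
$$
For bounded $g$ of compact support, Andr\'eief's identity and $\det(1+XY)=\det(1+YX)$ give
\begin{equation}\label{fred}
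\Big\langle\prod_{l=1}^n\big(1+g(\xi_l)\big)\Big\rangle=\det(1+gK_n),
\end{equation}
the operator acting on $L^2(\operatorname{supp}g,m)$.

\section{Integral formula for the correlation kernel}
We begin with a convenient normalization. Let $u_*$ be the midpoint and $d$ the half-length of the smallest interval containing the $u_j$. Let $v_*$ be the corresponding midpoint for the $v_k$. By (\ref{cond}),
\begin{equation}\label{mid}
|u_*-u_j|\le d,\qquad |u_*+v_k|\le\pi/2-d-\delta,\qquad |u_*+v_*|\le\pi/2-\delta .
\end{equation}
Define
\begin{equation}\label{S}
\Sigma=\sum_{j=1}^n\big(e^{2iu_j}+e^{-2iv_j}\big),\qquad S=|\Sigma| .
\end{equation}
From (\ref{mid}) we have $\Re(e^{-2iu_*}\Sigma)\ge n(\cos2d-\cos(2d+2\delta))\ge2n\sin^2\delta$. By symmetry $\Re(e^{2iv_*}\Sigma)\ge 2n\sin^2\delta$ as well.

Adding a constant to all $u_j$ and subtracting it from all $v_k$ changes neither the weights, nor the ensemble, nor $S$. We use this freedom to make $\Sigma>0$ and $|u_*|<\pi/4$. Then $\cos2v_*>0$ and $|v_*|<3\pi/4$, so that
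\begin{equation}\label{norm}
\Sigma=S\le2n,\qquad |u_*|,|v_*|<\pi/4,\qquad S\cos2u_*,\ S\cos2v_*\ge2n\sin^2\delta .
\end{equation}

\begin{lemma}\label{L1}
Let $W(\xi,\eta)=(w(\xi)w(\eta))^{1/2}K_n(\xi,\eta)$ and
$$
U(u)=\prod_{j=1}^n\frac{\s(u-u_j)}{\s(u+v_j+\pi/2)},\qquad
V(v)=\prod_{j=1}^n\frac{\s(v-v_j)}{\s(v+u_j+\pi/2)} .
$$
For $\Re u$ near $u_*$ and $\Re v$ near $v_*$,
\begin{equation}\label{bord}
\psi(u+v)-\iint e^{2u\xi+2v\eta}\,W(\xi,\eta)\,m(d\xi)m(d\eta)
=\frac{\Theta(\Omega+u+v+\pi/2)}{\Theta(\Omega)\,\s(u+v+\pi/2)}\,U(u)V(v).
\end{equation}
Moreover, for real $y$ each of the $n$ factors of $U(u_*+iy)$, and of $V(v_*+iy)$, has squared modulus at most $1-\sin^2\delta/\cosh^2y$.
\end{lemma}

\noindent Proof. \quad By (\ref{mid}) the integral converges absolutely. It equals $\sum_{j,k}\psi(u+v_k)(\Psi^{-1})_{kj}\psi(u_j+v)$. So the left side of (\ref{bord}) is the Schur complement of $\Psi$ in the matrix of size $n+1$ with $u_{n+1}=u$, $v_{n+1}=v$. It is therefore a ratio of two determinants (\ref{CF}), which is the right side.

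For the bound, first take $\s=\sin$. Since $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$, (\ref{mid}) shows that the squared modulus of a factor of $U$ is at most
$$
\frac{\sin^2d+\sinh^2y}{\sin^2(d+\delta)+\sinh^2y}\le1-\frac{\sin^2\delta}{\cosh^2y}.
$$
In the elliptic case $\s(u)/\sin u$ is a constant times $\prod_{l\ge1}(1-q^{2l}e^{2iu})(1-q^{2l}e^{-2iu})$. For $u=x+iy$ with $y$ fixed, the modulus of each factor here increases with $\sin^2x$. These factors thus only improve the bound. The argument for $V$ is the same. \hfill$\square$

\medskip
On the lattice it follows that the sites near the origin are very likely to be occupied.

\begin{prop}\label{P2}
For $\Delta<-1$ and $\xi,\eta\in p^{-1}\mathbb Z$,
\begin{equation}\label{sat}
\delta_{\xi,\eta}-p^{-1}K_n(\xi,\eta)=O\big(e^{\pi|\xi|+\pi|\eta|-\epsilon n}\big).
\end{equation}
\end{prop}

\noindent Proof. \quad On $\Re u=u_*$, $\Re v=v_*$ the left side of (\ref{bord}) is a Fourier series of period $i\pi p$ in each variable. The coefficient of $e^{2u\xi+2v\eta}$ is $p^{-1}(w(\xi)w(\eta))^{1/2}$ times the left side of (\ref{sat}). For $|\Im u|,|\Im v|\le\pi p/2$, Lemma \ref{L1} gives $UV=O(e^{-\epsilon n})$. The factor multiplying $UV$ is bounded there, by (\ref{mid}) and because $\Theta$ has period $\pi$ and is positive on $\mathbb R$. Estimating the Fourier coefficient by the supremum, and using $|u_*|,|v_*|<\pi/4$, gives (\ref{sat}). \hfill$\square$

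\medskip
In the continuous case the density near the origin grows like $\log n$, and the kernel approaches a sine kernel with a nonlinear phase. This is
\begin{equation}\label{K}
K(\xi,\eta)=\frac{\sin(\theta(\xi)-\theta(\eta))}{\pi(\xi-\eta)},\qquad
\theta(\xi)=\xi\log S-\arg\Gamma(\tfrac12+i\xi),
\end{equation}
where the argument is continuous and vanishes at $\xi=0$.

\begin{prop}\label{P3}
Let $-1\le\Delta<1$ and fix $B>0$. For real $|\xi|,|\eta|\le B\log n$, the difference $K_n(\xi,\eta)-K(\xi,\eta)$ and its derivative in $\xi$ are $O(n^{-2/5})$.
\end{prop}

\noindent Proof. \quad The right side of (\ref{bord}) is now $U(u)V(v)/\cos(u+v)$. Apply $\partial_u-\partial_v$, which annihilates functions of $u+v$. With $\alpha_j=-v_j-\pi/2$, logarithmic differentiation gives
$$
\frac1{\cos(u+v)}\Big(\frac{U'(u)}{U(u)}-\frac{V'(v)}{V(v)}\Big)
=\sum_{j=1}^n\Big(\frac1{\sin(u-u_j)\cos(v+u_j)}-\frac1{\sin(u-\alpha_j)\cos(v+\alpha_j)}\Big).
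$$
The variables are thus separated, and Fourier inversion yields
\begin{equation}\label{sep}
2(\xi-\eta)W(\xi,\eta)=\sum_{j=1}^n\Big(I_{\alpha_j}(\xi)J_{\alpha_j}(\eta)-I_{u_j}(\xi)J_{u_j}(\eta)\Big),
\end{equation}
where, with $u=u_*+iy$ and $v=v_*+iy$,
$$
I_\alpha(\xi)=\frac1\pi\int_{\mathbb R}\frac{U(u)\,e^{-2u\xi}}{\sin(u-\alpha)}\,dy,\qquad
J_\alpha(\eta)=\frac1\pi\int_{\mathbb R}\frac{V(v)\,e^{-2v\eta}}{\cos(v+\alpha)}\,dy .
$$
For the values of $\alpha$ that occur, the integrands have no pole on the path, and for real $\xi,\eta$ they decay like $e^{-|y|}$. Hence (\ref{sep}) extends analytically to $|\Im\xi|,|\Im\eta|<1/2$. We let $\xi,\eta$ range over the rectangle
$$
\mathcal R=\{\xi:\ |\Re\xi|\le B\log n+1,\ |\Im\xi|\le1/\log n\}.
$$
On $\mathcal R$ we have $\theta'=O(\log n)$, so $e^{\pm i\theta}$ is bounded there.

Consider the part $y>0$ of $I_\alpha$. In the variable $z=e^{2iu}$ it equals
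\begin{equation}\label{half}
\frac{e^{i(\Omega-\alpha)}}{\pi i}\int_0^{e^{2iu_*}}z^{-1/2+i\xi}H(z)\,dz,\qquad
H(z)=\frac1{1-ze^{-2i\alpha}}\prod_{j=1}^n\frac{1-ze^{-2iu_j}}{1+ze^{2iv_j}} .
\end{equation}
On the path, $|1+ze^{2iv_j}|$ is bounded below by (\ref{mid}). The first denominator in $H$ is either of this form or cancels a numerator. So Lemma \ref{L1} gives $H(z)=O(e^{-\epsilon n|z|})$ on the path. By (\ref{norm}), $e^{-Sz}$ obeys the same bound on the whole ray $\arg z=2u_*$.

In the disc $|z|\le n^{-1/2}$ we have $\log H(z)=-Sz+O(|z|+n|z|^2)$. Thus $H(z)e^{Sz}=\sum_rh_rz^r$ is bounded in this disc, with $h_0=1$ and $h_r=O(n^{r/2})$ uniformly in $r$. For $|z|\le n^{-3/4}$, truncating the series before a fixed order $M$ gives an error $O(n^{-M/4})$. The part $|z|>n^{-3/4}$ of the ray contributes $O(e^{-\epsilon n^{1/4}})$, both for $H$ and for each term $h_rz^re^{-Sz}$. The integral in (\ref{half}) is therefore
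$$
\sum_{r=0}^{M-1}h_r\,\Gamma(r+\tfrac12+i\xi)\,S^{-r-1/2-i\xi}+O(n^{B'-M/4}).
$$
Here $B'$ accounts for the factor $e^{-2u_*\Re\xi}$ and does not depend on $M$. By Stirling's formula the term $r=0$ has modulus at least $n^{-B''}$, with $B''$ also independent of $M$. Relative to it, the $r$-th term is $O((n^{-1/2}\log n)^r)$. Taking $M$ large, the integral equals
$$
\Gamma(\tfrac12+i\xi)\,S^{-1/2-i\xi}\big(1+O(\epsilon_n)\big)
=\Big(\frac{\pi w(\xi)}S\Big)^{1/2}e^{-i\theta(\xi)}\big(1+O(\epsilon_n)\big),\qquad \epsilon_n:=n^{-1/2}\log n .
$$

The part $y<0$ is the complex conjugate of the part $y>0$ evaluated at $\bar\xi$. The integral $J_\alpha$ is obtained by interchanging the $u_j$ with the $v_j$ and replacing $\alpha$ by $-\alpha-\pi/2$. Hence
\begin{align*}
I_\alpha(\xi)&=2\Big(\frac{w(\xi)}{\pi S}\Big)^{1/2}\Big(\sin(\Omega-\alpha-\theta(\xi))+O(\epsilon_n)\Big),\\
J_\alpha(\eta)&=2\Big(\frac{w(\eta)}{\pi S}\Big)^{1/2}\Big(\cos(\Omega+\alpha-\theta(\eta))+O(\epsilon_n)\Big).
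\end{align*}
With $D=\theta(\xi)-\theta(\eta)$, twice the product of the sine and cosine is
$$
\sin\big(2\Omega-\theta(\xi)-\theta(\eta)\big)-\sin(D+2\alpha).
$$
The first term cancels in (\ref{sep}). The second contributes $\sum_j(\sin(D+2u_j)+\sin(D-2v_j))$, which is $S\sin D$ since $\Sigma=S$. As $n/S$ is bounded, we conclude that $(\xi-\eta)(K_n-K)=O(\epsilon_n)$ on $\mathcal R^2$. This function is analytic and vanishes on the diagonal. By Cauchy's estimate its first two derivatives in $\xi$ are $O(\epsilon_n\log^2n)$ at the real points in question, and the claim follows. \hfill$\square$

\section{Gaussian fluctuation formulas}
\subsection{Strategy}
It remains to evaluate the average in (\ref{lin}). As in \cite{Fo12}, the aim is to show that its logarithm is asymptotically the mean of the statistic plus half the variance. The fluctuation theorem quoted there concerns test functions which vary on the scale of the whole spectrum, whereas our $f$ is confined to a neighbourhood of the origin. For $-1\le\Delta<1$ this neighbourhood holds of order $\log n$ of the $n$ particles. We will prove the required formula for the kernel (\ref{K}), then transfer it to $K_n$ by Proposition \ref{P3}. For $\Delta<-1$ the neighbourhood is fully packed by Proposition \ref{P2}, so only the mean survives.

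\subsection{The fluctuation formula for the limiting kernel}
We write $\hat f(k)=\frac1{2\pi}\int f(\xi)e^{-ik\xi}d\xi$, and $H^{4/3}$ for the Sobolev space on $\mathbb R$, which is a Banach algebra of bounded functions. With $\varrho(\xi)=(1+\xi^2)^{1/3}$, the trace norm of an operator with kernel $X(\xi,\eta)$ satisfies
\begin{equation}\label{tn}
\|X\|_1\le{\rm const}\,\big(\|\varrho(\xi)X\|_{L^2(\mathbb R^2)}+\|\varrho(\xi)\partial_\xi X\|_{L^2(\mathbb R^2)}\big).
\end{equation}
Indeed $X$ is the product of the Hilbert--Schmidt operators $\varrho^{-1}(1+\partial)^{-1}$ and $(1+\partial)\varrho X$. By even extension in $\xi$, (\ref{tn}) also holds on a half line. Since $K$ and $\partial_\xi K$ are $O\big((\log S+\log(2+|\xi|))^2/(1+|\xi-\eta|)\big)$, it follows that for each fixed $\epsilon>0$
\begin{equation}\label{Ktn}
\|e^{-\epsilon|\xi|}K\|_1=O(\log^2S).
\end{equation}

For a linear phase the next result is the Kac--Akhiezer formula. Nonlinear phases, with analytic data on a finite interval, are treated in \cite{KKMST09}. Our proof uses Wiener--Hopf factorization in the manner of Widom \cite{Wi76}.

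\begin{prop}\label{P4}
Let $f$ be real with $f(\xi)\cosh\epsilon\xi\in H^{4/3}$ for some $\epsilon>0$, and put $g=e^f-1$. As $S\to\infty$, the operator $1+gK$ on $L^2(\mathbb R)$ has a uniformly bounded inverse, and
\begin{equation}\label{gauss}
\log\det(1+gK)=\frac1\pi\int_{\mathbb R}f(\xi)\theta'(\xi)\,d\xi+\int_0^\infty k|\hat f(k)|^2\,dk+o(1).
\end{equation}
If $f$ is analytic and exponentially decaying in a strip about $\mathbb R$, the error is $O(S^{-\epsilon})$.
\end{prop}

\noindent Proof. \quad Let $P_\pm$ be the projections onto positive and negative frequencies. Their kernels are $\frac12\delta(\xi-\eta)\pm\frac i{2\pi}\,{\rm p.v.}\,(\xi-\eta)^{-1}$, so
$$
K=1-Q_+-Q_-,\qquad Q_\pm:=e^{\pm i\theta}P_\pm e^{\mp i\theta}.
$$
Put $f_\pm=P_\pm f\in H^{4/3}$ and $h=e^{-f}-1$, and define
$$
R=1-\sum_\pm e^{f_\pm}Q_\pm e^{-f_\pm},\qquad E=\sum_\pm e^{f_\pm}Q_\pm\,e^{f_\mp}h\,Q_\mp .
$$
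The norm of $R$ is bounded independently of $S$.

Multiplication by $e^{f_\pm}$, or by its reciprocal, preserves the range of $P_\pm$. Therefore $Q_\pm e^{f_\mp}(1-Q_\pm)=0$ and $Q_\pm e^{-f_\pm}Q_\pm=e^{-f_\pm}Q_\pm$. Together these give
$$
e^{f_\pm}Q_\pm e^{f_\mp}(1+hQ_\pm)=Q_\pm .
$$
Since $1+gK=e^f(1+hQ_++hQ_-)$, we obtain $(1-R)(1+gK)=1-K+E$. Rearranging,
\begin{equation}\label{par}
R(1+gK)=e^fK-E,\qquad(1+hR)(1+gK)=1-hE .
\end{equation}

Next we show that $\|E\|_1\to0$. The two terms of $E$ are complex conjugates, so consider the first. Up to unitary factors, $Q_+e^{f_-}hQ_-$ is the Hankel operator on $L^2(0,\infty)$ with kernel $\hat G(k+k'+2\log S)$, where
$$
G(\xi)=e^{f_-(\xi)}\,h(\xi)\,\frac{\Gamma(\frac12+i\xi)}{\Gamma(\frac12-i\xi)}
$$
does not depend on $S$. By (\ref{tn}),
\begin{equation}\label{hank}
\|E\|_1^2\le{\rm const}\int_{2\log S}^\infty k^{7/3}\big(|\hat G(k)|^2+|\hat G'(k)|^2\big)\,dk .
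\end{equation}
The algebra property gives $e^{f_-}h\cosh\epsilon\xi\in H^{4/3}$. The ratio of gamma functions divided by $\cosh\epsilon\xi$ is a Schwartz function. Hence $G$ and $\xi G$ lie in $H^{4/3}$, and (\ref{hank}) is $O((\log S)^{-1/3})$. In the analytic case $\hat f$ decays exponentially, so $G$ is analytic and exponentially decaying in some strip, and (\ref{hank}) is $O(S^{-\epsilon})$.

The second identity in (\ref{par}) now supplies a uniformly bounded left inverse of $1+gK$. It is a two-sided inverse, because $gK$ is trace class by (\ref{Ktn}).

All of this holds uniformly when $f$ is replaced by $\lambda f$, $0\le\lambda\le1$, which we indicate by a subscript. The first identity in (\ref{par}) shows that $fR_\lambda$ is trace class, and that
\begin{equation}\label{der}
\frac d{d\lambda}\log\det(1+g_\lambda K)=\Tr\big(fe^{\lambda f}K(1+g_\lambda K)^{-1}\big)=\Tr(fR_\lambda)+O(\|E_\lambda\|_1).
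\end{equation}
Because $f_\pm=f/2\pm i\Im f_+$, the kernel of $R_\lambda$ is
$$
R_\lambda(\xi,\eta)=e^{\lambda(f(\xi)-f(\eta))/2}\,\frac{\sin(\theta_\lambda(\xi)-\theta_\lambda(\eta))}{\pi(\xi-\eta)},\qquad
\theta_\lambda=\theta+\lambda\Im f_+ .
$$
The trace of a trace class operator is the essential limit, as $r\to0$, of the integral of its kernel along $\eta=\xi+r$. As $f_+'\in L^2$, this limit can be taken inside the integral, with the result
$$
\Tr(fR_\lambda)=\frac1\pi\int f\theta_\lambda'\,d\xi=\frac1\pi\int f\theta'\,d\xi+2\lambda\int_0^\infty k|\hat f(k)|^2\,dk .
$$
Integrating (\ref{der}) over $0\le\lambda\le1$ gives (\ref{gauss}). \hfill$\square$

\subsection{Large $n$ form of $Z_n$ for $-1\le\Delta<1$}
Both functions (\ref{f}) satisfy the hypothesis of Proposition \ref{P4}. The first is analytic and exponentially decaying in a strip. The second is smooth apart from a corner at the origin, so the Fourier transform of $f\cosh\epsilon\xi$ is $O(k^{-2})$.

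\begin{lemma}\label{L2}
For $f$ as in (\ref{f}), the two integrals in (\ref{gauss}) add up to $\kappa\log S+\log C$, with $\kappa$ given by (\ref{kap}) and $C$ by (\ref{CD}) or (\ref{CC}).
\end{lemma}

\noindent Proof. \quad Let $\ell_r(\xi)=\log(1-e^{-2\pi r|\xi|})$. Expanding the logarithm and summing the resulting partial fractions gives
$$
k\hat\ell_r(k)=\frac rk-\frac12-\frac1{e^{k/r}-1}.
$$
We have $f=\ell_2-\ell_1+\ell_{p-1}-\ell_p$ for $|\Delta|<1$, and $f=\ell_2-\ell_1$ for $\Delta=-1$. Thus $k\hat f=\sigma-\sigma_0$, where $\sigma_0(k)=1/(2\sinh(k/2))$ and
$$
\sigma(k)=\frac1{e^{k/p}-1}-\frac1{e^{k/(p-1)}-1}\quad(|\Delta|<1),\qquad \sigma(k)=\frac1k\quad(\Delta=-1).
$$
Letting $k\to0$ shows $\frac1\pi\int f=2\hat f(0)=\kappa$. Gauss's integral for $\Gamma'/\Gamma$ gives
$$
\theta'(\xi)=\log S+\int_0^\infty\Big(\sigma_0(k)\cos k\xi-\frac{e^{-k}}k\Big)dk .
$$
So the sum in question is $\kappa\log S$ plus
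$$
\int_0^\infty\big(2\sigma_0(\sigma-\sigma_0)-\kappa e^{-k}+(\sigma-\sigma_0)^2\big)\frac{dk}k
=\int_0^\infty\big(\sigma^2-\sigma_0^2-\kappa e^{-k}\big)\frac{dk}k .
$$
For $|\Delta|<1$ this is (\ref{CD}). For $\Delta=-1$ insert a factor $k^s$. When $0<s<2$ the integral is then $-\Gamma(s)(\zeta(s-1)+\frac1{12})$, which tends to $-\zeta'(-1)$ as $s\to0$. \hfill$\square$

\begin{prop}\label{PD}
Let $-1\le\Delta<1$. Uniformly in the spectral parameters subject to (\ref{cond}),
\begin{equation}\label{mainD}
Z_n=C\,\Big|\sum_{j=1}^n\big(e^{i\pi x_j/\gamma}+e^{-i\pi y_j/\gamma}\big)\Big|^{\kappa}\,Z_n^{(0)}\,\big(1+o(1)\big),
\end{equation}
where $Z_n^{(0)}$ is the product (\ref{Z0}) and $C$ is given by (\ref{CD}) or (\ref{CC}). For $|\Delta|<1$ the error is $O(n^{-\epsilon})$.
\end{prop}

\noindent Proof. \quad Let $\chi$ be the indicator function of $|\xi|\le B\log n$. Choose $\epsilon$ small and $B$ large, so that $e^{\epsilon|\xi|}|f(\xi)|\le n^{-2}$ where $\chi=0$. Removing this part of $f$ changes the linear statistic by at most $1/n$. Since (\ref{ens}) defines a probability measure, (\ref{fred}) gives
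$$
\Big\langle e^{\sum_lf(\xi_l)}\Big\rangle=\det(1+g\chi K_n\chi)\big(1+O(1/n)\big).
$$
The determinant equals $\det(1+gK+X)$ on $L^2(\mathbb R)$, where
$$
X=g\chi(K_n-K)\chi-g(1-\chi)K,
$$
because $gK+X=\chi(gK+X)$ and $(gK+X)\chi=g\chi K_n\chi$.

We claim that $\|X\|_1=O(n^{-1/3})$. For the first term, apply (\ref{tn}) to $(K_n-K)\chi$ with a smooth cutoff in $\xi$, and use Proposition \ref{P3} with $2B$ in place of $B$. For the second term, use (\ref{Ktn}). Since $S$ is of order $n$, Proposition \ref{P4} bounds $(1+gK)^{-1}$, and so
$$
\det(1+gK+X)=\det(1+gK)\big(1+O(n^{-1/3})\big).
$$
Combining (\ref{gauss}), Lemma \ref{L2} and (\ref{lin}) gives (\ref{mainD}). \hfill$\square$

\subsection{Large $n$ form of $Z_n$ for $\Delta<-1$}
\begin{prop}\label{PA}
Let $\Delta<-1$. Uniformly in the spectral parameters subject to (\ref{cond}),
\begin{equation}\label{mainA}
Z_n=C\,\vartheta_4\Big(\frac\pi{2\gamma}\sum_{j=1}^n(\gamma+x_j+y_j)\Big)\,Z_n^{(0)}\,\big(1+O(e^{-\epsilon n})\big),
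\end{equation}
with $C$ given by (\ref{CA}).
\end{prop}

\noindent Proof. \quad We have $\sum_lf(\xi_l)=\sum_{\xi\in p^{-1}\mathbb Z}f(\xi)-Y$, where $Y\ge0$ is the sum of $f$ over the vacant sites. By (\ref{fred}), the site $\xi$ is vacant with probability $1-K_n(\xi,\xi)/p$. A probability is at most its square root, so by Proposition \ref{P2} this is $O(e^{\pi|\xi|-\epsilon n})$. Since $0<f(\xi)\le e^{-2\pi|\xi|}$, it follows that $\langle Y\rangle=O(e^{-\epsilon n})$. Using $1-Y\le e^{-Y}\le1$ we get
$$
\Big\langle e^{\sum_lf(\xi_l)}\Big\rangle=2\prod_{l=1}^\infty(1+e^{-4\gamma l})^2\,\big(1+O(e^{-\epsilon n})\big).
$$
Jacobi's imaginary transformation and the product formula for $\vartheta_2$ give
$$
\vartheta_4(0)=2\Big(\frac{2\gamma}\pi\Big)^{1/2}e^{-\gamma/2}\prod_{l=1}^\infty(1-e^{-4\gamma l})(1+e^{-4\gamma l})^2 .
$$
Substituting both in (\ref{lin}) gives (\ref{mainA}). \hfill$\square$

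\medskip
Setting $x_j=t$ and $y_k=0$ in (\ref{mainD}) and (\ref{mainA}), we arrive at the result announced in the Introduction.

\begin{cor}
The asymptotic formulas (\ref{hom}) hold with $C$ given by (\ref{CD}), (\ref{CC}) and (\ref{CA}). For $\Delta<-1$ the relative error is exponentially small in $n$.
\end{cor}

\subsection{A reflecting end}
For the $2n\times n$ lattice with one reflecting end, Tsuchiya \cite{Ts98} expressed the partition function as an elementary product times a determinant; see also \cite{Ku02}. Up to row and column factors this determinant is
$$
T_n=\det\big(\varphi(x_j+y_k)-\varphi(x_j-y_k)\big)_{j,k=1}^n .
$$
The homogeneous free energy in the disordered phase was derived from the Toda equation in \cite{RK15}. Our reference is now $T_n^{(0)}=p^n\det(\psi(u_j+v_k)-\psi(u_j-v_k))$. By the addition formulas this is again a Cauchy determinant up to row and column factors. For example, when $-1\le\Delta<1$ its entries are $2\sin u_j\sin v_k/(\cos^2u_j-\sin^2v_k)$.

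\begin{prop}
Let the $x_j$, and likewise the $y_k$, be positive and distinct. Uniformly subject to (\ref{cond}), as $n\to\infty$,
$$
\frac{T_n}{T_n^{(0)}}\sim\begin{cases}
e^{-f(0)/4}\,C^{1/2}\Big(2\sum_{j=1}^n(\cos2u_j+\cos2v_j)\Big)^{\kappa/2},&-1\le\Delta<1,\\[4pt]
\prod_{l=1}^\infty(1+e^{-4\gamma l}),&\Delta<-1.\end{cases}
$$
\end{prop}

\noindent Proof. \quad Since $f$ and $w$ are even, the ratio is the average of $e^{\sum_lf(\xi_l)}$ in the ensemble on $\xi>0$ obtained from (\ref{ens}) by writing $\sinh$ for each exponential. This is a probability measure, because $\sinh2u\xi$ is totally positive for $u,\xi>0$ by its power series and the Cauchy--Binet formula. Its kernel is $K_{2n}(\xi,\eta)-K_{2n}(\xi,-\eta)$, where $K_{2n}$ is formed from the parameters $\pm u_j$, $\pm v_k$. These satisfy (\ref{cond}) and (\ref{norm}), with $u_*=v_*=0$ and $S=2\sum_j(\cos2u_j+\cos2v_j)$.

For $\Delta<-1$, (\ref{sat}) again bounds the probability of a vacancy. The proof of Proposition \ref{PA} therefore applies, with the sum restricted to $\xi>0$.

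For $-1\le\Delta<1$, the Fredholm determinants in the proof of Proposition \ref{PD} are replaced by their restrictions to odd functions. The operators $K$, $X$, $R_\lambda$ and $E_\lambda$ commute with the reflection $\mathcal J:\xi\mapsto-\xi$, so all the bounds pass to the restrictions. The one change is that $\Tr(fR_\lambda)$ in (\ref{der}) becomes $\frac12\Tr(fR_\lambda)-\frac12\Tr(fR_\lambda\mathcal J)$. Now $\theta_\lambda(\xi)-\xi\log S$ is odd, locally H\"older continuous and independent of $S$. So by Dirichlet's integral and the Riemann--Lebesgue lemma,
$$
\Tr(fR_\lambda\mathcal J)=\int_{\mathbb R}f(\xi)\,\frac{\sin2\theta_\lambda(\xi)}{2\pi\xi}\,d\xi\ \longrightarrow\ \frac{f(0)}2
$$
uniformly in $\lambda$. Integration over $\lambda$ and Lemma \ref{L2} complete the proof. \hfill$\square$

\subsection{The double gamma function, and alternating sign matrices}
Inserting $k^s$ in (\ref{CD}) and expanding in exponentials turns the integral into $\Gamma(s)(\mathcal Z(s)-\kappa)$, where
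$$
\mathcal Z(s)=\big(p^s+(p-1)^s\big)\big(\zeta(s-1)-\zeta(s)\big)-\zeta(s-1)-2p^s\zeta_2(s,1+\tau;1,\tau),\qquad\tau=\frac p{p-1}.
$$
Here $\zeta_2(s,z;1,\tau)=\sum_{j,l\ge0}(z+j+l\tau)^{-s}$ is the Barnes double zeta function. Continuing to $s=0$ gives
\begin{equation}\label{zeta}
\kappa=\mathcal Z(0),\qquad\log C=\mathcal Z'(0).
\end{equation}
Since $\exp\partial_s\zeta_2(0,z;1,\tau)$ is the Barnes double gamma function in its zeta normalization, (\ref{zeta}) expresses $C$ through one value of that function.

Let $A_n(r)$ be the number of $n\times n$ alternating sign matrices, counted with a weight $r$ for each entry $-1$. At $t=0$ one has $Z_n=a^{n^2-n}c^nA_n(c^2/a^2)$ \cite{Ku96}, so our results give the asymptotic form of $A_n(r)$ for every $r>0$. For $r=4\cos^2\gamma<4$ it reads
\begin{equation}\label{asm}
A_n(r)\sim C\,(2n)^\kappa\,r^{-n/2}\Big(\frac{\pi\sin\gamma}{2\gamma}\Big)^{n^2}.
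\end{equation}

This allows some independent checks. For $r=2$ we have $p=2$, $\kappa=0$ and $C=1$, in agreement with $A_n(2)=2^{n(n-1)/2}$. For $r=1$ we have $p=3/2$, and in terms of the Hurwitz zeta function
$$
\mathcal Z(s)=2^{-s}\Big((3^{s-1}+1)\zeta(s-1)+\tfrac13\zeta(s,\tfrac23)-\tfrac13\zeta(s,\tfrac13)\Big)-\zeta(s-1).
$$
Then (\ref{zeta}) and (\ref{asm}) give
$$
A_n(1)\sim\frac{2^{5/12}\,\pi^{1/3}\,e^{\zeta'(-1)/3}}{3^{7/36}\,\Gamma(1/3)^{2/3}}\;n^{-5/36}\Big(\frac{3\sqrt3}4\Big)^{n^2},
$$
which is the known asymptotic form of $\prod_{j=0}^{n-1}(3j+1)!/(n+j)!$. Finally, $r=4$ lies on the critical line, where no product formula is known. There (\ref{CC}) gives
$$
A_n(4)\sim e^{-\zeta'(-1)}\,(2n)^{1/12}\,2^{-n}\,(\pi/2)^{n^2}.
$$
For $n=1,\dots,5$ the exact values are $1,2,10,120,3576$. Their ratios to the right side are $1.019$, $0.992$, $1.003$, $0.996$, $1.001$.

\end{document}
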